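\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}

\begin{document}

\title[Colored Tverberg points in the plane]
{Recognizing and finding colored Tverberg points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ points in the plane be colored with three colors, and let $p$ be any point.
We show that the largest number of disjoint rainbow triangles containing $p$ equals the
smallest number of points that meet all such triangles. Consequently, colored Tverberg points
can be recognized in time $O(n\log n)$, which is optimal; the previous bound was $O(n^{11})$.
We also construct the partition in the planar theorem of B\'ar\'any and Larman in expected
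time $O(n\log^3 n)$.

We close with some questions about other colorings and higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the complexity of the problem in the following theorem of Agarwal,
Sharir and Welzl. A \emph{rainbow triangle} is a triple of points of three different colors,
and it \emph{contains} $p$ if its convex hull does.

\begin{theorem}[\cite{ASW}]
\label{thm:original}
Let $A$, $B$ and $C$ be color classes of $r$ points each in the plane, and let $n=3r$.
Call $p$ a \emph{colored Tverberg point} if the $n$ points can be partitioned into $r$ rainbow
triangles containing $p$. One can decide in time $O(n^{11})$ whether a given point is a
colored Tverberg point.
\end{theorem}

We know of no later improvement of this bound. We prove the optimal one, for classes of any
sizes and with no assumption of general position. Running times refer to the real RAM.

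\begin{theorem}
\label{thm:main}
Given $n$ points in the plane colored with three colors and a point $p$, a largest family of
disjoint rainbow triangles containing $p$ can be found in time $O(n\log n)$. In particular,
colored Tverberg points can be recognized in this time. Every algebraic computation tree which
recognizes them has depth $\Omega(n\log n)$.
\end{theorem}

The algorithm comes from a min-max theorem.

\begin{theorem}
\label{thm:minmax}
Let $V$ be a finite set of points in the plane colored with three colors, and let $p$ be a point.
The largest number of disjoint rainbow triangles containing $p$ equals the size of a smallest
subset of $V$ which includes a vertex of every rainbow triangle containing $p$.

In particular, if each class has $r$ points, then $p$ is a colored Tverberg point if and only if
every $2r+1$ of the points include a rainbow triangle containing $p$.
\end{theorem}

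B\'ar\'any and Larman \cite{BL} proved that colored Tverberg points always exist in the plane.
Theorem~\ref{thm:minmax} leads to a proof of this fact which finds one in nearly linear time.

\begin{theorem}
\label{thm:search}
Let $A$, $B$ and $C$ be color classes of $r$ points each in the plane, with no three of the
$n=3r$ points on a line. A partition into $r$ rainbow triangles with a common point can be found
by a randomized algorithm in expected time $O(n\log^3 n)$.
\end{theorem}

Without colors, these questions were answered long ago. By the argument of Birch \cite{Bi}, a set
of $3r$ points splits into $r$ triangles containing $p$ exactly when every closed half-plane
containing $p$ contains at least $r$ of the points, and such a $p$ can be found in linear time
\cite{JM}. With colors, the condition on half-planes is not sufficient. For example, it holds if
the directions from $p$ are $\pm100^\circ$ for $A$, $5^\circ$ and $10^\circ$ for $B$, and
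$-5^\circ$ and $180^\circ$ for $C$, but every rainbow triangle containing $p$ uses the last point.

The proof of Theorems~\ref{thm:main} and~\ref{thm:minmax} has two parts. We replace half-planes
by a larger family of obstructions, which we call flat sets. While no flat set is as large as it is
allowed to be, we remove a triangle chosen by a local rule. Once some flat set reaches this size,
the problem becomes a pair of matching problems on a line. We solve them separately, and then
reconcile the two solutions by changing one choice at a time.

For Theorem~\ref{thm:search}, we show that every point which is not a colored Tverberg point
determines an arc of directions. This arc turns once along a large triangle. We then subdivide the
triangle repeatedly, always keeping a piece along which the arc still turns. Following a non-zero
degree through subdivisions is a standard way to locate fixed points in the plane (see \cite{HPV});
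the work lies in computing the degree without walking along the boundary.

Theorem~\ref{thm:minmax} says that K\H{o}nig's theorem on bipartite graphs holds for the
tripartite hypergraph of rainbow triangles containing $p$. For general tripartite hypergraphs the
two numbers can differ by a factor of $2$, which is the worst case by \cite{Ah}, and the first is
NP-hard to compute. Section~\ref{sec:open} collects some questions that remain.

\section{Preliminaries}

Let $V=A\sqcup B\sqcup C$. Points are labeled, so several may occupy the same position, and
``disjoint'' means vertex-disjoint. Until Section~\ref{sec:search} the point $p$ is the origin. A
rainbow triangle is \emph{good} if it contains $p$. An \emph{argument} of a point $v\ne p$ is any
real number which represents its direction. Three points different from $p$ contain $p$ if and only
if the direction opposite to the first lies in a closed arc of length at most $\pi$ joining the
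directions of the other two. The algorithms only compare directions, which is done with
determinants.

A set $W\subset V$ is \emph{flat} if none of its points is at $p$, and its points have arguments
$\theta(w)$ such that
\[
|\theta(w)-\theta(w')|<\pi\quad\text{whenever $w$ and $w'$ have different colors.}
\]
A flat set includes no good triangle, since each of its rainbow triangles lies in an open half-plane
bounded by a line through $p$. We put
\[
\sigma(V)=|V|-\max\{|W| : W\subset V\text{ is flat}\}.
\]

A \emph{short arc} is a closed arc $J$ of directions of length less than $\pi$, possibly a single
direction. We denote the opposite arc by $-J$, and we say that a point lies in $J$ if it is not at
$p$ and its direction does. For a color $X$, let $W(X,J)$ consist of the points of the other two
colors which lie in $J$, and the points of color $X$ which are not at $p$ and do not lie in $-J$.

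\begin{lemma}
\label{lem:flat}
Each set $W(X,J)$ is flat, and each flat set $W$ is contained in some $W(X,J)$. If $W$ has at least
two colors, then $J$ can be chosen so that its endpoints are directions of points of $W\setminus X$.
\end{lemma}

\begin{proof}
Write $J=[\lambda,\mu]$. In $W(X,J)$, give the points of color $X$ their arguments in
$(\mu-\pi,\lambda+\pi)$, and give the other points their arguments in $[\lambda,\mu]$. This shows
that $W(X,J)$ is flat.

Let $W$ be flat with at least two colors, and let $X$ be the color of a point with the smallest
argument $\theta_0$. The arguments of $W\setminus X$ span an interval
$J\subset[\theta_0,\theta_0+\pi)$. The argument of a point of $W\cap X$ is at distance less than
$\pi$ from both ends of $J$, and so from all of $J$. Hence this point does not lie in $-J$, and
$W\subset W(X,J)$. If $W$ has only the color $X$, take $J$ to be a single generic direction.
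\end{proof}

The lemma lets us compute $\sigma(V)$ and a largest flat set in time $O(n)$, once the directions
and their opposites have been sorted. For each color $X$, give weight $-1$ to the directions
opposite to points of $X$, and weight $1$ to the directions of the other points. We need a short
arc of the largest weight, and this is a sliding-window minimum of partial sums.

We will also use a matching problem on the real line. Suppose that $n$ objects, called \emph{rows}
and \emph{columns}, are placed on $\R$, each with one of three colors. The \emph{left graph} joins
each row to all columns of the other two colors whose positions are at most its own. The
\emph{right graph} is defined symmetrically.

\begin{lemma}
\label{lem:matching}
In time $O(n\log n)$ one can compute the size of a largest matching in the left graph, and find a
matching which covers all rows if there is one.
\end{lemma}

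\begin{proof}
Sort the objects, putting columns before rows in case of a tie. Let $P\subset Q$ be initial segments
and let $X$ be a color. Let $R$ consist of the rows of $P$ not of color $X$ and the rows of $Q$ of
color $X$. Let $N$ consist of the columns of $P$ of color $X$ and the columns of $Q$ not of color
$X$. All neighbors of $R$ belong to $N$.

Conversely, let $R'$ be a non-empty set of rows. Let $Q$ end at its last row, let $X$ be the color of
that row, and let $P$ end at the last row of $R'$ of another color, or be empty if there is none.
Then $R'\subset R$, and $N$ is exactly the set of neighbors of $R'$. By the defect form of Hall's
theorem, the number of rows missed by a largest matching is therefore the maximum of $|R|-|N|$ over
all $X$ and $P\subset Q$.

For fixed $X$ this maximum has the form $\max_{i\le j}(f_i+g_j)$, where $f_i$ and $g_j$ are partial
sums of two sequences. A balanced binary tree maintains it in time $O(\log n)$ when an object is
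deleted or restored. Each node stores, for its block, the two sums, the two largest partial sums,
and the combined maximum.

To find the matching, take the first remaining row. The columns before it precede all remaining
rows, so those of the same color are interchangeable. There are thus at most two choices to try. We
delete the row together with a column for which Hall's condition survives, and repeat.
\end{proof}

\section{Definition of reduced triangles}

In this section each color class has exactly $k\ge1$ points, and no point is at $p$.

\noindent{\bf Marked triangles.} A \emph{marked triangle} is a rainbow triangle $(x,y,z)$, with the
colors in any order, together with an argument $\alpha$ of $-x$, an argument $\beta$ of $y$ and an
argument $\gamma$ of $z$ such that
\[
\beta\le\alpha\le\gamma\le\beta+\pi.
\]
It is a good triangle. Its \emph{gap} is $\alpha-\beta$.

\noindent{\bf Reduced triangles.} A marked triangle is \emph{reduced} if
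\begin{enumerate}
\item no marked triangle with the same first vertex $x$ has a smaller gap;
\item no marked triangle with the same second vertex $y$ has a smaller gap;
\item no point of the color of $z$ has an argument in $(\gamma,\beta+\pi]$.
\end{enumerate}

\begin{lemma}
\label{lem:find}
Suppose that each color class is stored in a search tree by direction. There is a procedure which,
in time $O(\log k)$, either returns a reduced triangle or fails. It fails only if $\sigma(V)\le k$.
\end{lemma}

\begin{proof}
Choose any point $x$, and rotate so that $\alpha=0$. Let $Y$ and $Z$ be the other two colors. Let
$-\beta_1\le0\le\beta_2$ be the arguments of points of $Y$ which are closest to $0$ on either side,
and define $-\gamma_1\le0\le\gamma_2$ in the same way for $Z$. A marked triangle with first vertex
$x$ exists if and only if $\beta_1+\gamma_2\le\pi$ or $\gamma_1+\beta_2\le\pi$, and in that case
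these four points provide one with the smallest gap.

If neither inequality holds, the procedure fails. The four numbers then add up to more than $2\pi$,
so we may assume that $\beta_1+\beta_2>\pi$. All of $Y$ lies in the short arc
$J=[\beta_2,2\pi-\beta_1]$, and
\[
-J=[\beta_2-\pi,\pi-\beta_1]\subset(-\gamma_1,\gamma_2)
\]
contains no point of $Z$. Thus $Y\cup Z\subset W(Z,J)$, and $\sigma(V)\le k$.

Otherwise we have a marked triangle. The smallest gap for a given second vertex is found by four
searches in the same way. We alternately minimize the gap with $x$ fixed and with $y$ fixed, and we
change the triangle only when the gap strictly decreases. The intervals $[\beta,\alpha]$ are nested.
After a step which replaces $y$, no point of the color of the new $y$ has an argument in
$(\beta,\alpha]$. Every later replacement of $y$ must therefore use a different color, so $y$ is
replaced at most three times. The same holds for $x$. Hence (1) and (2) hold after a bounded number
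of steps. One more search changes $z$ so that (3) holds as well.
\end{proof}

\begin{lemma}
\label{lem:remove}
If $\sigma(V)>k$ and $T$ is a reduced triangle, then $\sigma(V\setminus T)\ge k-1$.
\end{lemma}

\begin{proof}
If not, then $V\setminus T$ contains a flat set $W$ with $2k-1$ points. It has all three colors,
since each class of $V\setminus T$ has $k-1$ points. As $\sigma(V)>k$, it is a largest flat subset
of $V$. By Lemma~\ref{lem:flat} it equals a set $W(X,J)$, formed in $V$, where the endpoints of $J$
are directions of points of $W\setminus X$.

Every direction in $J$ lies weakly between two points of $W\setminus X$ of different colors. Indeed,
if the points at the ends of $J$ have different colors, we take them. Otherwise we take a point of
the remaining color and one of the two ends.

No vertex of $T=(x,y,z)$ belongs to $W(X,J)$. There are three possibilities.

\noindent{\bf Case 1: $x$ has color $X$.}\quad Then $J$ contains the direction $\alpha$, but not
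$\beta$ or $\gamma$, so we may regard it as a subinterval of $(\beta,\gamma)$. There are points
$y',z'\in W\setminus X$ of different colors with
$\beta<\theta(y')\le\alpha\le\theta(z')<\gamma$. The marked triangle $(x,y',z')$ contradicts (1).

\noindent{\bf Case 2: $y$ has color $X$.}\quad Now $\beta+\pi\in J\subset(\gamma,\alpha+\pi)$. There
are points $z',x'\in W\setminus X$ of different colors with
$\gamma<\theta(z')\le\beta+\pi\le\theta(x')<\alpha+\pi$. Then
\[
\beta\le\theta(x')-\pi<\alpha<\theta(z')\le\beta+\pi,
\]
and the marked triangle $(x',y,z')$ contradicts (2).

\noindent{\bf Case 3: $z$ has color $X$.}\quad Now
$\gamma-\pi\in J=[\lambda,\mu]\subset(\alpha-\pi,\beta)$. The arc $J'=[\lambda,\beta]$ is short.
By (3), no direction in $J'\setminus J$ is opposite to a point of color $X$. Hence $W(X,J')$
contains $W$ and $y$, which is impossible since $W$ is a largest flat set.
\end{proof}

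\section{Proof of Theorems~\ref*{thm:main} and~\ref*{thm:minmax}}

The color classes may again have any sizes. We first treat the situation in which
\[
\sigma(V)=k\le\min\{|A|,|B|,|C|\}.
\]
Fix a largest flat set $W=W(X_0,J)$, where $J=[\lambda,\mu]$, and put $S=V\setminus W$, so that
$|S|=k$. The points of $W$ will be the columns. We place each at the argument $\theta(w)$ which was
chosen in the proof of Lemma~\ref{lem:flat}.

The rows are the points of $S$ which are not at $p$. We place a row $s$ at an argument $t(s)$ of
$-s$. Since $s\notin W$, we can take $t(s)\in[\lambda,\mu]$ if $s$ has color $X_0$, and
$t(s)\in(\mu-\pi,\lambda+\pi)$ otherwise. In particular, any two positions differ by less than
$2\pi$. For every color $X$ we have
\begin{equation}
\label{eq:supply}
|W\cap X|\ge k-|S\cap X|=|S\setminus X|.
\end{equation}

\begin{lemma}
\label{lem:hall}
The left graph has a matching which covers all rows, and so does the right graph.
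\end{lemma}

\begin{proof}
By symmetry it suffices to consider the left graph. Suppose that Hall's condition fails. Let $R$ be
a minimal set of rows whose set of neighbors $N$ satisfies $|N|<|R|$.

Suppose first that some $s\in R$ has $t(s)>\mu$. Its color is not $X_0$; let $Z$ be the color which
differs from both. All columns of color $Z$ lie in $[\lambda,\mu]$, so they belong to $N$. By
\eqref{eq:supply}, the number of neighbors of $R\cap Z$ is at most
\[
|N|-|W\cap Z|<|R|-|S\setminus Z|\le|R\cap Z|.
\]
As $s\notin R\cap Z$, this contradicts the minimality of $R$.

Thus $t(s)\in(\mu-\pi,\mu]$ for all $s\in R$. Give each $s\in R$ the argument $t(s)+\pi$. These
arguments differ from each other by less than $\pi$. If $w\in W\setminus N$ and $s\in R$ have
different colors, then $t(s)<\theta(w)<t(s)+2\pi$. Hence $(W\setminus N)\cup R$ is flat. It is
larger than $W$, a contradiction.
\end{proof}

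\begin{proposition}
\label{prop:tight}
If $\sigma(V)=k\le\min\{|A|,|B|,|C|\}$, then there are $k$ disjoint good triangles, and they can be
found in time $O(n\log n)$.
\end{proposition}

\begin{proof}
An \emph{orientation} assigns to every row a \emph{left color} and a \emph{right color}, which are
the two colors different from its own. It is \emph{left-feasible} if, for every color $X$ and every
$\xi\in\R$, the number of rows in $(-\infty,\xi]$ with left color $X$ is at most the number of
columns of color $X$ in $(-\infty,\xi]$. It is \emph{right-feasible} if the same holds for right
colors and the intervals $[\eta,\infty)$. The two matchings of Lemma~\ref{lem:hall} give a
left-feasible orientation $O^*$ and a right-feasible orientation $O$.

Suppose that $O$ is not left-feasible, and that the inequality fails for $X$ and $\xi$. Then some
row has left color $X$ in $O$ but not in $O^*$, and the leftmost such row $s$ has $t(s)\le\xi$.
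Exchange the two colors of $s$ in $O$, so that $O$ and $O^*$ now agree at $s$.

We claim that $O$ is still right-feasible. Otherwise an inequality fails for the color $X$ and some
$\eta\le t(s)$. After the exchange, the rows with right color $X$ then outnumber the columns of
color $X$ in $[\eta,\infty)$. The rows with left color $X$ are still at least as many as the columns
of color $X$ in $(-\infty,\xi]$. Since $\eta\le\xi$, these two intervals cover $\R$. Therefore
$|S\setminus X|>|W\cap X|$, contrary to \eqref{eq:supply}.

No row is changed twice, so after at most $k$ exchanges $O$ is feasible on both sides. For each
color $X$, give the $i$-th column of color $X$ from the left to the $i$-th row from the left with
left color $X$. Do the same from the right with the right colors. By \eqref{eq:supply} no column is
used twice. By feasibility, each row $s$ receives columns $w$ and $w'$ of the other two colors with
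$\theta(w)\le t(s)\le\theta(w')$. Since $W$ is flat, $\theta(w')-\theta(w)<\pi$, and so
$\{s,w,w'\}$ is good. By \eqref{eq:supply} again, enough columns remain to complete the points of
$S$ at $p$ to rainbow triangles, which are automatically good.

The matchings are found by Lemma~\ref{lem:matching}. A failing inequality is a positive partial
sum, and balanced trees detect one in time $O(\log n)$ per exchange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:minmax}]
Put
\[
k=\min\{\sigma(V),|A|,|B|,|C|\}.
\]
Every color class meets all good triangles, and so does the complement of every flat set. Hence some
set of $k$ points meets them all, and it is enough to find $k$ disjoint good triangles. We may assume
that $k\ge1$.

Starting from $(V_0,k_0)=(V,k)$, we form pairs $(V_i,k_i)$ in which every class has at least $k_i$
points. While $k_i>0$, we apply the first of the following steps which is available:
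\begin{enumerate}
\item If some class has more than $k_i$ points, delete one of them.
\item If some point is at $p$, move it to $(1,0)$.
\item Run the procedure of Lemma~\ref{lem:find}. If it returns a triangle, remove the triangle and
decrease $k_i$ by one. If it fails, stop.
\end{enumerate}
Let $(V_m,k_m)$ be the last pair, and let $e_i=\sigma(V_i)-k_i$. Then $e_0\ge0$. Also $e_m\le0$,
since either $V_m$ is empty or the procedure has failed. Steps (1) and (2) decrease $\sigma$ by at
most one. Together with Lemma~\ref{lem:remove}, this shows that
\begin{equation}
\label{eq:step}
e_i>0\quad\text{implies}\quad e_{i+1}\ge0.
\end{equation}
Therefore $e_i=0$ for some $i$. Proposition~\ref{prop:tight} gives $k_i$ disjoint good triangles in
$V_i$, and we add the $k-k_i$ triangles which were removed. All of them remain good when the moved
points are returned to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
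The sequence above has length $O(n)$, and by Lemma~\ref{lem:find} it is constructed in time
$O(n\log n)$. Its construction does not require the numbers $e_i$. After one initial sorting, any
single $e_i$ can be computed in time $O(n)$. If $e_0>0$, a binary search finds consecutive indices
with $e_i>0$ and $e_{i+1}\le0$, and then $e_{i+1}=0$ by \eqref{eq:step}. We finish with
Proposition~\ref{prop:tight}. The total time is $O(n\log n)$.

For the lower bound, let $x_1,\dots,x_m\in(\frac12,m+\frac12)$ and $r=2m$. Put $B$ and $C$ on the
horizontal line at height $1$. The abscissas of $B$ are $1,\dots,m$ and $m$ copies of $m+1$. Those
of $C$ are $m$ copies of $m+2$ and the numbers $m+2+j$ for $1\le j\le m$. Let $A$ consist of the
points $(-t,-1)$ with
\[
t=x_i+\tfrac14\qquad\text{or}\qquad t=m+2+x_i-\tfrac14 .
\]
A rainbow triangle contains the origin exactly when its $t$ lies between the abscissas of its other
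two vertices.

A point of $A$ of the first kind needs a point of $B$ at some $j\le x_i+\frac14$. A point of the
second kind needs a point of $C$ at some $m+2+j$ with $j\ge x_i-\frac14$. In both cases
$1\le j\le m$, and the repeated points can serve as third vertices. So the origin is a colored
Tverberg point if and only if, for every $j$, the $j$-th smallest of the $x_i$ is within $\frac14$
of $j$. This subset of $\R^m$ has $m!$ components. By Ben-Or's theorem \cite{BO}, an algebraic
computation tree deciding membership in a subset of $\R^m$ with $N$ components has depth at least
$c\log N-O(m)$ for an absolute constant $c>0$. This gives the bound $\Omega(n\log n)$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:search}}
\label{sec:search}

From now on each class has $r$ points, no three points are collinear, and $p$ varies. Let
$\mathcal Z$ be the set of colored Tverberg points, which is closed. By Theorem~\ref{thm:main} it is
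enough to find one point of $\mathcal Z$.

An \emph{edge} of $W\subset V$ is a segment joining two points of $W$ of different colors. Let
$G(W)$ be the set of directions of the closed rays from $p$ which miss all edges of $W$. We call a
direction \emph{light} at $p$ if it belongs to $G(W)$ for some $W$ with $|W|\ge2r+1$, and we denote
the set of light directions by $L(p)$. Being light is an open condition on the point and the
direction together.

\begin{lemma}
\label{lem:arc}
If $p\in\mathcal Z$, then $L(p)$ is empty. Otherwise $L(p)$ is a non-empty open arc which is not the
whole circle. In time $O(n\log n)$ one can test whether a given direction is light, find a direction
which is not, and find one which is, if there is one.
\end{lemma}

\begin{proof}
Let $|W|\ge2r+1$. The union of its edges is compact and connected, so $G(W)$ is an open arc or is
empty. If it contains the direction $u$, then the arguments in $(u,u+2\pi)$ show that $W$ is flat.
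In that case $W\subset W(X,J)$ for some $X$ and $J$, and
\[
G(W)\supset G(W(X,J))\supset-J.
\]
Thus $L(p)$ is non-empty exactly when $\sigma(V)<r$. By the proof of Theorem~\ref{thm:minmax}, this
means that $p\notin\mathcal Z$. A largest flat set then provides a light direction.

To prove that $L(p)$ is connected, suppose that $W(X,J)$ and $W(X',J')$ both have at least $2r+1$
points. It suffices to join $-J$ to $-J'$ inside $L(p)$, and we may assume that they are disjoint.
The arc $J$ contains more than $r$ of the $2r$ points not of color $X$, and similarly for $J'$. So
$X\ne X'$, say $X=A$ and $X'=B$. We have
\[
|(B\cup C)\cap J|\ge r+1+|A\cap(-J)|,\qquad |(A\cup C)\cap J'|\ge r+1+|B\cap(-J')|.
\]
Let $U$ consist of the points of $A$ in $J'\setminus(-J)$, the points of $B$ in $J\setminus(-J')$,
and the points of $C$ in $J\cup J'$. Adding the two inequalities gives $|U|\ge2r+2$. In particular,
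$U$ contains points $a\in A$ and $b\in B$.

Write $J=[\lambda,\mu]$. Choose an argument $\theta(a)$ at distance less than $\pi$ from all of this
interval, and write $J'=[\lambda',\mu']$ with $\theta(a)\in[\lambda',\mu']$. Take all arguments of
$U$ in these two intervals. The argument of a point of $U\cap B$ is at distance less than $\pi$ from
$\theta(a)$. Since the point does not lie in $-J'$, its argument is at distance less than $\pi$ from
all of $[\lambda',\mu']$. Using $b$ in the same way, the arguments of $U\cap A$ are at distance less
than $\pi$ from all of $[\lambda,\mu]$. Thus these arguments show that $U$ is flat.

After a reflection we may assume that $\mu<\lambda'$. Then $G(U)$ contains the arc
$(\mu',\lambda+2\pi)$. This arc meets both $-J$ and $-J'$, because
\[
\mu'<\theta(b)+\pi\le\mu+\pi<\lambda+2\pi
\quad\text{and}\quad
\mu'<\lambda'+\pi\le\theta(a)+\pi<\lambda+2\pi .
\]

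Next, choose three distinct rays from $p$ such that each of the three open sectors between them
contains at most $r$ points. We claim that one of their directions is not light. Otherwise, let
$W_1$, $W_2$ and $W_3$ be corresponding sets of at least $2r+1$ points. The set $W_i\cap W_j$ has at
least $r+2$ points, so its edges form a connected set which contains all of its points and misses
rays $i$ and $j$. It has too many points to lie in the sector between these rays, so it avoids that
sector. A point of $W_1\cap W_2\cap W_3$ therefore avoids all three sectors and all three rays. This
is impossible, as the intersection has at least three points.

Finally, we show how to test a direction, say $0$. Discard the points on its ray, and give the
others their arguments in $(0,2\pi)$. An edge meets the ray exactly when the arguments of its ends
differ by at least $\pi$. These edges form a left graph, with a column at each argument
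$\theta<\pi$ and a row at $\theta-\pi$ for each argument $\theta>\pi$. The direction is light if and
only if $2r+1$ of the remaining points span no such edge. By K\H{o}nig's theorem, this is decided by
Lemma~\ref{lem:matching}.
\end{proof}

For $p\notin\mathcal Z$, the arc $L(p)$ lifts to a family of disjoint open intervals in $\R$, which
differ by multiples of $2\pi$. A light direction stays light at nearby points, and the same holds
for a compact arc of light directions. The lifts therefore form a covering space of
$\R^2\setminus\mathcal Z$. Following a lift around a closed curve shifts it by $2\pi w$ for an
integer $w$, which we call the \emph{turning number} of the curve.

We next show how to follow a lift along a line without visiting all of its points. Let $\ell$ be a
line with directions $d$ and $-d$. If $d$ is light at a point of $\ell$, then it is light at all
points farther in direction $d$, and it is light far enough in that direction. The same holds for
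$-d$. Hence the set $M_\ell$ of points of $\ell$ at which both or neither of $\pm d$ are light is a
non-empty interval. On one side of it only $d$ is light, and on the other side only $-d$ is.

Let $H$ be one of the two closed half-circles bounded by $\pm d$. We say that
$p\in\ell\setminus\mathcal Z$ \emph{fits} $H$ if $L(p)\cap H$ is non-empty and connected. Points
outside $M_\ell$ fit both half-circles. A point of $M_\ell\setminus\mathcal Z$ fits exactly one. If
neither of $\pm d$ is light, it is the one containing $L(p)$; if both are, it is the one contained in
$L(p)$. This half-circle can be computed by Lemma~\ref{lem:arc}, and it is locally constant on
$M_\ell\setminus\mathcal Z$.

\begin{lemma}
\label{lem:line}
In time $O(n\log^2n)$ one can find a point of $M_\ell$. Given two points of
$M_\ell\setminus\mathcal Z$ which fit different half-circles, one can find a point of $\mathcal Z$
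in the same time.
\end{lemma}

\begin{proof}
Call the lines through two points of $V$ \emph{spanned}. The spanned lines other than $\ell$ divide
$\ell$ into $O(n^2)$ points and open intervals. On each of these cells, the set of good triangles
and the sets of edges met by the rays in directions $\pm d$ are constant. So membership in
$\mathcal Z$, membership in $M_\ell$, and the half-circles which fit are constant on each cell.

Both tasks are now binary searches among the cells. In the first, testing $\pm d$ tells us on which
side $M_\ell$ lies. The second must meet $\mathcal Z$, since adjacent cells of
$M_\ell\setminus\mathcal Z$ fit the same half-circle.

It remains to find a cell of a given rank. At most two points of $V$ lie on $\ell$, and we list the
$O(n)$ spanned lines through them explicitly. For the others, apply a projective map which sends
$\ell$ to the line at infinity, and sends the point at infinity of $\ell$ to the vertical direction.
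The order of intersections along $\ell$ becomes the order of slopes. Among the lines spanned by $n$
points, a slope of given rank can be found in time $O(n\log n)$ \cite{CSSS}. The slopes in a given
interval correspond to the inversions between two orderings of the points, so they can be counted in
the same time. Each search takes $O(\log n)$ steps of cost $O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:search}]
The algorithm stops as soon as it meets a point of $\mathcal Z$. For each point $p$ that it
examines, it fixes a light direction $u(p)$. For each line $\ell$ that it examines, it finds a point
$m_\ell\in M_\ell$, records the half-circle $H_\ell$ which $m_\ell$ fits, and fixes a lift
$\widetilde H_\ell\subset\R$ of $H_\ell$.

To examine a triangle $\Delta$ in the plane, we examine its vertices and the lines of its sides, and
we check that the ends of each side fit the corresponding $H_\ell$. If one does not, then
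Lemma~\ref{lem:line} produces a point of $\mathcal Z$. If $p$ fits $H_\ell$, then exactly one lift
of $L(p)$ meets $\widetilde H_\ell$. Let $u_\ell(p)$ be the argument of $u(p)$ in this lift, and put
\[
w(\Delta)=\frac1{2\pi}\sum\bigl(u_\ell(q)-u_\ell(p)\bigr),
\]
where the sum runs over the sides $pq\subset\ell$ of $\Delta$, directed counterclockwise. This
number has three properties.

First, $w$ is additive when $\Delta$ is triangulated into examined triangles. The terms of interior
sides cancel, and those along each side of $\Delta$ telescope.

Second, if $\partial\Delta$ misses $\mathcal Z$, then $w(\Delta)$ is its turning number. Indeed, if a
side meets the interval $M_\ell$, then it contains $m_\ell$ or has an endpoint in $M_\ell$. By local
constancy, all points of the side fit $H_\ell$. The lift which meets $\widetilde H_\ell$ then varies
continuously along the side.

Third, if no spanned line crosses the interior of $\Delta$ and its vertices are not in $\mathcal Z$,
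then $w(\Delta)=0$. In this case the convex hull of a rainbow triangle meets $\Delta$ in the empty
set, a vertex, a side or all of $\Delta$. The same is true of any intersection of such convex hulls.
Hence $\Delta$ misses $\mathcal Z$, and the turning number of its boundary is zero.

We start with a triangle containing $V$ in its interior. At each point of its boundary, the
direction away from a fixed point of $V$ is light, so $w=1$. In each round we have a triangle
$\Delta$ with $w(\Delta)\ne0$. By the third property, the number $N$ of spanned lines crossing its
interior is positive.

Each of these lines crosses the relative interior of one or two sides. We choose such a crossing
uniformly at random and take its line. This amounts to sampling an inversion, as in the proof of
Lemma~\ref{lem:line}, and takes time $O(n\log n)$ (see \cite{Ma}). Each line is chosen with
probability at least $1/(2N)$. We choose a constant number of lines independently in this way, cut
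$\Delta$ along them, and triangulate the pieces. We examine all the resulting triangles, and by
additivity we can keep one with $w\ne0$.

The sets of lines which meet an open triangle form a range space of finite VC-dimension. By the
$\varepsilon$-net theorem \cite{HW}, with probability at least $\frac12$ a sample of sufficiently
large constant size meets every range of measure at least $\frac14$. When this happens, the interior
of each new triangle is crossed by at most $N/2$ spanned lines.

Since $N$ never increases, starts below $n^2$, and cannot reach zero, the algorithm finds a point of
$\mathcal Z$ after $O(\log n)$ rounds in expectation. A round examines a bounded number of points
and lines, and so takes time $O(n\log^2n)$.
\end{proof}

\section{Open problems}
\label{sec:open}

The lower bound in Theorem~\ref{thm:main} concerns testing a given point, and does not apply to
finding one. Without colors, a suitable point can be found in linear time \cite{JM}.

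\vspace{2mm}

\noindent\textbf{Question 1} Can a colored Tverberg point in the plane be found deterministically
in time $O(n\log n)$, or even $O(n)$?

\vspace{2mm}

Theorem~\ref{thm:main} has no analogue in $\R^3$ unless $\mathrm P=\mathrm{NP}$. Take integers
$x_i$, $y_i$, $z_i$, $1\le i\le r$, with total sum zero. Let the four classes consist of the points
$(1,0,x_i)$, the points $(0,1,y_i)$, the points $(-1,-1,z_i)$, and $r$ copies of $(0,0,-1)$. A
rainbow tetrahedron contains the origin exactly when $x_i+y_j+z_l\ge0$. A partition into such
tetrahedra is therefore a solution of numerical three-dimensional matching, which is NP-complete
\cite{GJ}. This does not exclude a fast search for some colored Tverberg point, which is known to
exist when $r+1$ is prime \cite{BMZ} and when $r$ is prime \cite{So}.

\vspace{2mm}

\noindent\textbf{Question 2} For such $r$, can a colored Tverberg partition of four classes of $r$
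points in $\R^3$ be found in polynomial time?

\vspace{2mm}

Our arguments use that a triangle has a vertex of every color. With more colors, even the existence
problem is open. The following statement was proved for prime $r$ by Blagojevi\'c, Matschke and
Ziegler \cite{BMZ}, and for $r=4$ by Kliem \cite{Kl}. Its analogue in $\R^3$ fails for $r=4$
\cite{So}.

\vspace{2mm}

\noindent\textbf{Conjecture 3} (Blagojevi\'c, Matschke and Ziegler) If $3r-2$ points in the plane
are colored so that each color is used at most $r-1$ times, then they can be partitioned into $r$
sets, none of which repeats a color, whose convex hulls have a common point.

\end{document}
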